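\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\title{Hitting time mixing for random transpositions by counting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shuffle $n$ cards by random transpositions, and stop as soon as every card has been touched. Jain and Sawhney proved that the resulting permutation is within $\exp(-(\log n)^{1/2+o(1)})$ of uniform in total variation. We give a short proof, which also improves the error to $O(n^{-1/5}(\log n)^4)$. Well before the stopping time, the touched cards form very few cycles. A random conjugate of a permutation with few cycles mixes quickly, and the steps involving the other cards can be commuted past this mixing.
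\end{abstract}

\maketitle

\section{Introduction}

The random transposition walk on the symmetric group $\Sym_n$ is defined by
\[X_0=\mathrm{id},\qquad X_\ell=X_{\ell-1}\cdot(i_\ell\ j_\ell),\]
where $i_1,j_1,i_2,j_2,\dots$ are independent uniform elements of $[n]$ and $(i\ i)$ means the identity. We call the elements of $[n]$ \emph{cards}, and say that step $\ell$ \emph{touches} the cards $i_\ell$ and $j_\ell$. Let
\[\tau=\min\big\{\ell:\{i_1,j_1,\dots,i_\ell,j_\ell\}=[n]\big\}.\]

An untouched card is a fixed point, while a uniform permutation has no fixed point with probability about $1/e$. So the walk is far from uniform when stopped at $\tau-1$. Berestycki conjectured that one more step is enough (see \cite[Conjecture~1.2]{Tey20}). Jain and Sawhney \cite[Theorem~1.1]{JS24} proved this, with total variation error $\exp(-(\log n)^{1/2+o(1)})$. Our purpose is to give a much shorter proof of their theorem, in the following stronger form. Here $U_{\Sym_n}$ is the uniform measure on $\Sym_n$.

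\begin{theorem}\label{thm:main}
We have
\[\dtv(X_\tau,U_{\Sym_n})=O\big(n^{-1/5}(\log n)^4\big).\]
\end{theorem}

We have not tried to optimize the exponent $1/5$.

\subsection{Background and additional results}
Diaconis and Shahshahani \cite{DS81} proved that the walk has cutoff at $\frac12n\log n$ steps, and Teyssier \cite{Tey20} found the limit profile. There are also stopping times at which the walk is exactly uniform. Broder's marking argument \cite[Chapter~4B]{Dia88} gives one of order $n\log n$, and White \cite{W19} constructed one that attains the cutoff time.

The proof in \cite{JS24} has three parts. First, the law of the walk near the cutoff time is approximated by an explicit mixture. This uses Young's rule, asymptotics for the dimensions of representations, and the case-by-case spectral estimates of \cite{DS81}. Second, an inclusion--exclusion argument turns the approximation into a statement conditional on the set of untouched cards. Third, the walk is coupled to an auxiliary chain to which Broder's argument applies. The later hitting time theorems for $k$-cycles, by Shang, Shen, Zeng and Zhang \cite{SSZZ26}, and for star transpositions, by V.~Jain and Nestoridi \cite{JN26}, follow the same plan.

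We dispense with the first two parts, and we do not use the cutoff theorem or the estimates behind it. Our only spectral input is the following crude bound, proved in Section~\ref{sec:few} from three textbook facts. Consider the continuous-time walk on $\Sym_m$ that starts at the identity and applies each transposition at rate $1$. Let $K_u$ be its law at time $u$.

\begin{theorem}\label{thm:few}
Let $\mu$ be uniform on a conjugacy class of $\Sym_m$ whose elements have $C$ cycles, fixed points included. Then for all $u\ge0$,
\[\dtv(\mu*K_u,U_{\Sym_m})\le 2Ce^{-mu/2}.\]
\end{theorem}

For a walk started at the identity, this bound misses the cutoff time by a factor of two. That loss will not matter, because we apply it with $C$ only polylogarithmic in $m$.

\subsection{Proof outline}
We pause the walk after about $\frac3{10}n\log n$ steps, when the set $S$ of untouched cards has size of order $n^{2/5}$.

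The first step is to show that the cards in $A=[n]\setminus S$ form only $O((\log n)^2)$ cycles at this time (Proposition~\ref{prop:cycles}). We track the sum of the reciprocals of the cycle lengths. Splits raise this sum slowly, while merges lower it at a rate proportional to the number of cycles. Since the sum stays nonnegative, the number of cycles is small on average over time. It is well known that the walk rarely splits off a short cycle, and that its cycles can be compared with the components of a random graph. We take both ideas from Schramm \cite{S05} and from Berestycki and Durrett \cite{BD06}.

The second step handles the rest of the walk (Proposition~\ref{prop:finish}). Swapping a given card of $S$ with a uniform card of $A$ commutes, in law, with every permutation of $A$. This is the basic property of Jucys--Murphy elements; see \cite{VO05}. We may therefore perform all the swaps inside $A$ first. By Theorem~\ref{thm:few}, the time spent waiting for $S$ to be touched is ample to mix $A$. The postponed swaps then insert the cards of $S$ at nearly uniform positions.

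This last insertion is Broder's argument. The idea of pausing at a fixed time, conditioning on $S$, discarding swaps within $S$ and finishing by insertion is due to Jain and Sawhney. The difference is that they prove that $A$ is already mixed at the pause, whereas we need only a bound on its number of cycles.

\subsection{Notation}
We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Implied constants are absolute and $n$ is large. Let $h_n=1+\frac12+\dots+\frac1n$. For $B\subseteq[n]$, let $\Sym_B\le\Sym_n$ be the subgroup fixing every card outside $B$, and let $U_B$ be the uniform measure on it. Permutations are composed from right to left. The convolution $\alpha*\beta$ is the law of $gg'$ for independent $g\sim\alpha$ and $g'\sim\beta$. Convolving with a probability measure does not increase the distance $\dtv(\alpha,\beta)=\frac12\sum_g|\alpha(g)-\beta(g)|$.

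\subsection{Organization}
Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:few}, and Section~\ref{sec:few} proves Theorem~\ref{thm:few}.

\section{Reduction to mixing from few cycles}\label{sec:reduction}

We work in continuous time. Give each ordered pair $(i,j)\in[n]^2$ an independent Poisson clock of rate $1/(2n)$. When this clock rings, the cards $i$ and $j$ are touched and the current permutation is multiplied on the right by $(i\ j)$. Thus each transposition is applied at rate $1/n$. Let $Y_t$ be the permutation at time $t$, with $Y_0=\mathrm{id}$, and let $T$ be the first time at which all cards have been touched. The successive pairs that ring are independent and uniform, so $Y_T$ has the same law as $X_\tau$.

The clocks that touch a given set of $k$ cards have total rate $(n^2-(n-k)^2)/(2n)$. Hence none of these cards is touched by time $t$ with probability
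\begin{equation}\label{eq:q}
q_k=q_k(t)=\exp\Big(-tk\Big(1-\frac{k}{2n}\Big)\Big).
\end{equation}

\subsection{Counting cycles}

\begin{proposition}\label{prop:cycles}
There are a deterministic time $t$ and an event $\cE$ with the following properties. Let $S$ be the set of cards untouched at time $t$, and let $C$ be the number of cycles of $Y_t$ on $[n]\setminus S$. Then $|S|\asymp n^{2/5}$ on $\cE$, and
\[\PP[\cE^c]\lesssim n^{-1/5}(\log n)^4,\qquad \E[C\mathbf 1_{\cE}]\lesssim(\log n)^2.\]
\end{proposition}

\begin{proof}
Recall how multiplication by $(i\ j)$ changes the cycles of a permutation $\sigma$. If $i$ and $j$ lie in different cycles, these two cycles merge. If they lie in one cycle of length $a$, and $j=\sigma^d(i)$ with $1\le d<a$, that cycle splits into cycles of lengths $d$ and $a-d$.

We color the cycles as the walk runs. Initially all $n$ cycles are white. A merge produces a white cycle if both parts were white, and a black cycle otherwise. When $(i,j)$ rings with $i$ and $j$ in the same cycle, including the case $i=j$, the one or two resulting cycles are colored black.

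\smallskip
\emph{Black cycles.} Let $b_t$ be the number of black cycles at time $t$, let $M_t$ be their total length, and put
\[\Phi_t=\sum_{c\text{ black}}\frac1{|c|}.\]
Fix a card $i$ in a cycle of length $a$. The increases in $\Phi$ caused by ringing $(i,j)$, summed over all $j$ in that cycle, total at most
\[\frac1a+\sum_{d=1}^{a-1}\Big(\frac1d+\frac1{a-d}\Big)\le 2h_n.\]
There are $n$ choices of $i$ and each clock has rate $1/(2n)$, so these rings contribute at most $h_n$ to the drift of $\Phi$.

A merge never increases $\Phi$. A merge of two black cycles $c,c'$ decreases it by
\[\frac1{|c|}+\frac1{|c'|}-\frac1{|c|+|c'|}\ge\frac12\Big(\frac1{|c|}+\frac1{|c'|}\Big)=\frac{|c|+|c'|}{2|c||c'|}.\]
There are $|c||c'|$ clocks $(i,j)$ with $i\in c$ and $j\in c'$. Summing over ordered pairs of distinct black cycles, we see that merges contribute at most
\[-\frac1{2n}\sum_{c\ne c'}\frac{|c|+|c'|}2=-\frac{M_t(b_t-1)}{2n}\]
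to the drift. Since $\Phi_0=0$, it follows that for every $u\ge0$,
\[0\le\E\Phi_u\le h_nu-\frac1{2n}\int_0^u\E[M_t(b_t-1)]\,dt.\]
The integrand is nonnegative, as $M_t=0$ when $b_t=0$. Taking $u=\frac35\log n+1$, we find a time $t\in[u-1,u]$ with
\begin{equation}\label{eq:black}
\E[M_t(b_t-1)]\le 2nh_nu\lesssim n(\log n)^2.
\end{equation}
Fix this $t$, and note that $e^{-t}\asymp n^{-3/5}$.

\smallskip
\emph{White cycles.} A white cycle of length $k$ is built by merges alone. By induction, exactly $k-1$ rings have touched its cards, and these rings form a spanning tree on those cards. In particular, the white fixed points are exactly the untouched cards.

Given a tree on $k$ given cards, the probability that by time $t$ each of its edges has rung exactly once, and nothing else has touched these cards, is $(t/n)^{k-1}q_k$. By Cayley's formula, the expected number of white cycles of length at least $2$ is therefore at most
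\begin{equation}\label{eq:white}
\sum_{k=2}^n\binom nk k^{k-2}\Big(\frac tn\Big)^{k-1}q_k\le n\sum_{k=2}^n(et)^kq_k\lesssim nt^4e^{-2t}\lesssim n^{-1/5}(\log n)^4.
\end{equation}
For the second inequality we used $q_3\le q_2\lesssim e^{-2t}$, together with $q_k\le e^{-kt/2}$ for $k\ge4$, which bounds the remaining terms by a geometric series.

\smallskip
\emph{Untouched cards.} By \eqref{eq:q}, we have $\E|S|=nq_1\asymp n^{2/5}$ and $q_2=e^{t/n}q_1^2$. Hence
\[\operatorname{Var}|S|\le nq_1+(nq_1)^2(e^{t/n}-1)\lesssim n^{2/5}.\]
Let $\cE$ be the event that $\frac12nq_1\le|S|\le\frac32nq_1$ and that there is no white cycle of length at least $2$ at time $t$. Chebyshev's inequality and \eqref{eq:white} give the bound on $\PP[\cE^c]$. On $\cE$ the black cycles are exactly the cycles on $[n]\setminus S$, so $b_t=C$ and $M_t=n-|S|\ge n/2$. Thus \eqref{eq:black} gives $\E[C\mathbf 1_{\cE}]\lesssim(\log n)^2$.
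\end{proof}

\subsection{Commuting the remaining steps}

\begin{proposition}\label{prop:finish}
Let $[n]=A\sqcup S$, with $s=|S|$ satisfying $1\le s\le n/2$. Let $\mu$ be uniform on a conjugacy class of $\Sym_A$ whose elements have $C$ cycles on $A$. Start the walk from $Y_0\sim\mu$ instead of the identity, and let $T_S$ be the first time at which all cards of $S$ have been touched. Then
\[\dtv(Y_{T_S},U_{\Sym_n})\le\frac{2C}{\sqrt s}+\frac{2s^2h_n}n.\]
\end{proposition}

\begin{proof}
Let $m=|A|$. Call a clock $(i,j)$ \emph{inner} if $i,j\in A$, \emph{outer} if $i,j\in S$, and \emph{crossing} otherwise. Let $R$ be the first time at which every card of $S$ has been touched by a crossing ring. This is the maximum of $s$ independent exponential variables of rate $m/n$, so $e^{-mR/n}$ is the minimum of $s$ independent uniform variables on $[0,1]$. Consequently
\begin{equation}\label{eq:R}
\E R=\frac nm h_s\le2h_n,\qquad \E e^{-mR/(2n)}\le\big(\E e^{-mR/n}\big)^{1/2}=\frac1{\sqrt{s+1}}.
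\end{equation}
Let $Z$ be the permutation obtained at time $R$ if all outer rings are ignored. If no outer clock rings by time $R$, then $T_S=R$ and $Y_{T_S}=Z$. The outer clocks have total rate $s^2/(2n)$ and are independent of $R$, so
\begin{equation}\label{eq:outer}
\PP[Y_{T_S}\ne Z]\le\frac{s^2}{2n}\,\E R\le\frac{s^2h_n}n.
\end{equation}

Now condition on the times $r_1<\dots<r_N=R$ of the crossing rings up to time $R$, and on the cards $v_1,\dots,v_N\in S$ that they touch. The partners of these cards remain independent and uniform in $A$, and $Y_0$ and the inner clocks are unaffected. Let $J_v$ be the uniform measure on $\{(a\ v):a\in A\}$, and view $K_u$ as a measure on $\Sym_A$. The conditional law of $Z$ is
\[\mu*K_{r_1/n}*J_{v_1}*K_{(r_2-r_1)/n}*J_{v_2}*\dots*K_{(r_N-r_{N-1})/n}*J_{v_N}.\]
For $v\in S$ and $g\in\Sym_A$ we have $g(a\ v)g^{-1}=(g(a)\ v)$. Hence $J_v$ commutes with every measure on $\Sym_A$, and the conditional law of $Z$ equals
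\begin{equation}\label{eq:commuted}
(\mu*K_{R/n})*J_{v_1}*\dots*J_{v_N}.
\end{equation}
By Theorem~\ref{thm:few}, replacing $\mu*K_{R/n}$ by $U_A$ changes \eqref{eq:commuted} by at most $2Ce^{-mR/(2n)}$ in total variation.

It remains to apply the factors $J_{v_\ell}$ to $U_A$, one at a time. Suppose that $A\subseteq B\subseteq[n]$ and $v\in S$. If $v\in B$, then $U_B*J_v=U_B$. If $v\notin B$, then $U_B*J_v$ is uniform on $\{\pi\in\Sym_{B\cup\{v\}}:\pi^{-1}(v)\in A\}$, and so
\[\dtv(U_B*J_v,U_{B\cup\{v\}})=1-\frac m{|B|+1}\le\frac sn.\]
Take $v=v_\ell$ and $B=A\cup\{v_1,\dots,v_{\ell-1}\}$ for $\ell=1,\dots,N$. Since $\{v_1,\dots,v_N\}=S$, the second case occurs exactly $s$ times, and the triangle inequality gives
\[\dtv(U_A*J_{v_1}*\dots*J_{v_N},U_{\Sym_n})\le\frac{s^2}n.\]
Averaging over the conditioning and using \eqref{eq:R}, we get $\dtv(Z,U_{\Sym_n})\le2C/\sqrt s+s^2/n$. Adding \eqref{eq:outer} proves the proposition.
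\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t,\cE,S,C$ from Proposition~\ref{prop:cycles}, and put $A=[n]\setminus S$. Condition on $S$ and on the cycle type of $Y_t$ on $A$. Let $\Delta\le1$ be the total variation distance between the conditional law of $Y_T$ and $U_{\Sym_n}$.

Relabeling the cards by an element of $\Sym_A$ preserves both the law of the clocks and the conditioning, and it conjugates $Y_t$. So $Y_t$ is conditionally uniform on a conjugacy class of $\Sym_A$. The rings after time $t$ are independent of the past. Whenever $1\le|S|\le n/2$, Proposition~\ref{prop:finish} therefore gives
\[\Delta\le\frac{2C}{\sqrt{|S|}}+\frac{2|S|^2h_n}n.\]
On $\cE$ we have $|S|\asymp n^{2/5}$, so there $\Delta\lesssim n^{-1/5}(C+\log n)$. We conclude that
\[\dtv(X_\tau,U_{\Sym_n})\le\E\Delta\lesssim\PP[\cE^c]+n^{-1/5}\big(\E[C\mathbf 1_{\cE}]+\log n\big)\lesssim n^{-1/5}(\log n)^4.\qedhere\]
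\end{proof}

\section{Mixing from a permutation with few cycles}\label{sec:few}

\subsection{Facts about characters}
For a partition $\lambda\vdash m$, let $\chi_\lambda$ be the corresponding irreducible character of $\Sym_m$, let $d_\lambda$ be its degree, and let $\lambda'$ be the conjugate partition. We use the following three standard facts.
\begin{enumerate}
\item[(F1)] \emph{The upper bound lemma} (Cauchy--Schwarz and Plancherel; see \cite[Chapter~3B]{Dia88}). A conjugation-invariant probability measure $\nu$ on $\Sym_m$ acts in the representation $\lambda$ as the scalar $\widehat\nu(\lambda)=d_\lambda^{-1}\sum_g\nu(g)\chi_\lambda(g)$, and
\[4\,\dtv(\nu,U_{\Sym_m})^2\le\sum_{\lambda\ne(m)}d_\lambda^2\,|\widehat\nu(\lambda)|^2.\]
\item[(F2)] \emph{Frobenius's formula} \cite[Lemma~7]{DS81}. The sum of all transpositions acts in the representation $\lambda$ as the scalar
\[c_\lambda=\sum_i\binom{\lambda_i}2-\sum_j\binom{\lambda'_j}2.\]
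\item[(F3)] \emph{The Murnaghan--Nakayama rule} \cite[Section~4.10]{Sag01}. If $\sigma$ has cycle lengths $a_1,\dots,a_C$, then $\chi_\lambda(\sigma)$ is a sum of signs $\pm1$, one for each rim hook tableau. Such a tableau is a filling of the diagram of $\lambda$ with $a_i$ copies of $i$ for each $i\in[C]$, weakly increasing along rows and columns, in which the copies of each $i$ form a rim hook.
\end{enumerate}

\subsection{A character estimate}
Bounding characters by counting rim hook tableaux is a familiar method; see \cite{LS08,Lar24} for much finer results in terms of cycles. We need only its simplest instance.

\begin{lemma}\label{lem:char}
If $\sigma\in\Sym_m$ has $C$ cycles and $\lambda\vdash m$, then $|\chi_\lambda(\sigma)|\le C^{\,m-\lambda_1}$.
\end{lemma}

\begin{proof}
A tableau in (F3) is determined by its $m-\lambda_1$ entries outside the first row, because the first row must list the unused entries in weakly increasing order. Each of these $m-\lambda_1$ entries takes one of $C$ values.
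\end{proof}

\subsection{Proof of Theorem~\ref{thm:few}}
Let $\sigma$ belong to the conjugacy class, and put $x=Ce^{-mu/2}$. The claim is trivial if $x>1/2$, so assume $x\le1/2$.

Let $\lambda\vdash m$ and $k=m-\lambda_1$. By (F2) we have $c_\lambda\le\frac12\sum_i\lambda_i(\lambda_i-1)\le\frac12m(\lambda_1-1)$, and hence
\[\widehat{K_u}(\lambda)=\exp\Big(-u\Big(\binom m2-c_\lambda\Big)\Big)\le e^{-muk/2}.\]
Also $\widehat\mu(\lambda)=\chi_\lambda(\sigma)/d_\lambda$. So Lemma~\ref{lem:char} gives
\[d_\lambda\,\big|\widehat{\mu*K_u}(\lambda)\big|=|\chi_\lambda(\sigma)|\,\widehat{K_u}(\lambda)\le x^k.\]
For $k\ge1$, at most $2^{k-1}$ partitions satisfy $m-\lambda_1=k$, since the rows below the first form a composition of $k$. By (F1),
\[4\,\dtv(\mu*K_u,U_{\Sym_m})^2\le\sum_{k\ge1}2^{k-1}x^{2k}=\frac{x^2}{1-2x^2}\le2x^2.\]
Thus the distance is at most $x$, which proves the theorem.\qed

\begin{thebibliography}{99}

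\bibitem{BD06}
N.~Berestycki and R.~Durrett, \emph{A phase transition in the random transposition random walk}, Probab. Theory Related Fields \textbf{136} (2006), 203--233.

\bibitem{Dia88}
P.~Diaconis, \emph{Group representations in probability and statistics}, IMS Lecture Notes--Monograph Series, vol.~11, Institute of Mathematical Statistics, 1988.

\bibitem{DS81}
P.~Diaconis and M.~Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

\bibitem{JN26}
Vanshika Jain and Evita Nestoridi, \emph{Hitting-time mixing for the star transposition shuffle}, arXiv:2608.13727 (2026).

\bibitem{JS24}
Vishesh Jain and Mehtaab Sawhney, \emph{Hitting time mixing for the random transposition walk}, arXiv:2410.23944 (2024).

\bibitem{Lar24}
M.~Larsen, \emph{Sharp character bounds for symmetric groups in terms of partition length}, arXiv:2411.08265 (2024).

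\bibitem{LS08}
M.~Larsen and A.~Shalev, \emph{Characters of symmetric groups: sharp bounds and applications}, Invent. Math. \textbf{174} (2008), 645--687.

\bibitem{Sag01}
B.~E.~Sagan, \emph{The symmetric group: representations, combinatorial algorithms, and symmetric functions}, 2nd ed., Graduate Texts in Mathematics, vol.~203, Springer, 2001.

\bibitem{S05}
O.~Schramm, \emph{Compositions of random transpositions}, Israel J. Math. \textbf{147} (2005), 221--243.

\bibitem{SSZZ26}
C.~Shang, J.~Shen, J.~Zeng, and X.~Zhang, \emph{Hitting time mixing for random $k$-cycles}, arXiv:2607.19658 (2026).

\bibitem{Tey20}
L.~Teyssier, \emph{Limit profile for random transpositions}, Ann. Probab. \textbf{48} (2020), 2323--2343.

\bibitem{VO05}
A.~M.~Vershik and A.~Yu.~Okounkov, \emph{A new approach to the representation theory of the symmetric groups.~II}, arXiv:math/0503040 (2005).

\bibitem{W19}
G.~White, \emph{A strong stationary time for random transpositions}, arXiv:1910.00770 (2019).

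\end{thebibliography}

\end{document}
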